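\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\bf E}}
\newcommand{\DD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\MM}{{\cal M}}
\newcommand{\hD}{\widehat\Delta}
\newcommand{\HS}{{\rm HS}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Damped-driven KdV in a rotating frame:\\ a short proof of the averaging theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the equation
$$
\dot u-\nu u_{xx}+u_{xxx}-6uu_x=\sqrt\nu\,\eta(t,x),\qquad x\in S^1,\quad \int u\,dx=0,
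$$
with a random force which is white in time and smooth in space. A theorem of Kuksin states
that, on times of order $\nu^{-1}$, the KdV actions of a solution converge in law as
$\nu\to0$ to the actions of the solution of a well posed effective equation. We give a short
proof. Each Birkhoff coordinate is rotated back by the time integral of its own frequency,
and the rotated process is shown to converge to the solution of the effective equation.
Resonances are excluded by the occupation times formula, and uniqueness for the effective
equation comes from translation invariance. The proof needs no lifting of solutions, no
Krylov estimates and no smoothing property of the nonlinear Fourier transform.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s_intro}

The subject of this note is the Cauchy problem
\begin{equation}\label{kdv}
u_t-\nu u_{xx}+u_{xxx}-6uu_x=\sqrt\nu\,\frac{\p}{\p t}\sum_{s\in\Z_0}b_s\beta_s(t)e_s(x),
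\qquad u(0)=u_0,
\end{equation}
for functions of $x\in S^1=\R/2\pi\Z$ with zero mean. Here $0<\nu\le1$,
$\Z_0=\Z\setminus\{0\}$, the $\beta_s$ are independent standard Wiener processes, and $e_s$ is
$\pi^{-1/2}\cos sx$ for $s>0$ and $\pi^{-1/2}\sin sx$ for $s<0$. The function $u_0$ is smooth
and non-random. The real coefficients $b_s$ satisfy
\begin{equation}\label{b}
b_s\ne0\quad\text{for all } s,\qquad \sup_s|s|^m|b_s|<\infty\quad\text{for all } m.
\end{equation}
We fix $T>0$ and follow the solution in the slow time $\tau=\nu t\in[0,T]$.

The nonlinear Fourier transform $\Psi$ sends $u$ to its Birkhoff coordinates
$v=(v_1,v_2,\dots)$, $v_k\in\C$. The KdV flow preserves the actions $I_k=\frac12|v_k|^2$ and
rotates each $v_k$ with a frequency $W_k$ which depends only on $I=(I_1,I_2,\dots)$. We measure
$v$ and $I$ in the spaces $h^m$ and $h^m_I$ with the norms
$$
|v|_m^2=\sum_{k\ge1}k^{1+2m}|v_k|^2,\qquad |I|_{h^m_I}=2\sum_{k\ge1}k^{1+2m}|I_k|.
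$$
If $u^\nu$ solves \eqref{kdv}, then $v^\nu(\tau)=\Psi(u^\nu(\tau/\nu))$ satisfies an equation
\begin{equation}\label{veq}
dv_k=i\nu^{-1}W_k(v)v_k\,d\tau+P_k(v)\,d\tau+\big(B(v)\,d\beta\big)_k,\qquad k\ge1,
\end{equation}
where $P$ and $B$ do not depend on $\nu$; see \eqref{PB}. The problem is to find the limit
of $I^\nu(\tau)=I(v^\nu(\tau))$ as $\nu\to0$.

The large term in \eqref{veq} drops out of the It\^o equation
$dI=F(v)\,d\tau+\sigma(v)\,d\beta$ for the actions. Let $\lan F\ran(I)$ and $S(I)$ be the means of
$F$ and $\sigma\sigma^*$ over the torus $\{v:I(v)=I\}$. The rules of stochastic averaging
\cite{Kh,FW03} lead to the {\it averaged equation}
\begin{equation}\label{aveq}
dI=\lan F\ran(I)\,d\tau+\sqrt{S(I)}\,d\tilde\beta,\qquad I(0)=I_0:=I(\Psi(u_0)).
\end{equation}
Kuksin and Piatnitski \cite{KP} showed that every limit point of the laws of $I^\nu$ is a weak
solution of \eqref{aveq}. This does not give convergence, because the coefficients of
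\eqref{aveq} are too irregular for the usual uniqueness theorems. To overcome this, Kuksin
\cite{K10} introduced an equation for $v$. For $\theta\in\T^\infty$ put
$\Phi_\theta v=(e^{i\theta_k}v_k)_{k\ge1}$ and
\begin{equation}\label{rot}
P^\theta(v)=\Phi_{-\theta}P(\Phi_\theta v),\qquad B^\theta(v)=\Phi_{-\theta}B(\Phi_\theta v).
\end{equation}
The {\it effective equation} is
\begin{equation}\label{eff}
dv=\lan P\ran(v)\,d\tau+G(v)\,dw,
\end{equation}
where $\lan P\ran=\int P^\theta d\theta$, and $G$ is an explicit operator with
$GG^*=\int B^\theta(B^\theta)^*d\theta$; see Section~\ref{s_eff}. Its solution is {\it regular} if
$\E\sup_{\tau\le T}|v(\tau)|_m^n<\infty$ for all $m$ and $n$.

Let $v_0$ be any non-random vector with $I(v_0)=I_0$. The main results of \cite{K10} are the
following two theorems.
\medskip

\noindent{\bf Theorem A.} {\it Let $v(\tau)$ be the regular solution of \eqref{eff} with
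$v(0)=v_0$. Then $I^0(\tau)=I(v(\tau))$ is a weak solution of \eqref{aveq}, and for every $p\ge0$
$$
\DD(I^\nu(\cdot))\weak\DD(I^0(\cdot))\quad\text{in }\ C([0,T];h^p_I)\quad\text{as }\ \nu\to0 .
$$}

\noindent{\bf Theorem B.} {\it Equation \eqref{eff} has a regular strong solution with $v(0)=v_0$.
This solution is unique, both pathwise and in law.}
\medskip

The proof in \cite{K10} starts from the theorem of \cite{KP}, which relies on Krylov's estimates.
It then lifts a limiting solution of \eqref{aveq} to a solution of \eqref{eff}. Since the angles
are singular where an action vanishes, the lifting is glued together from pieces on random time
intervals, and several further limits are taken. Finally, uniqueness for \eqref{eff} is deduced
from the fact that $\Psi-d\Psi(0)$ gains one derivative. That fact was announced in \cite{K10}
and proved by Kappeler, Schaad and Topalov \cite{KST}. The most recent treatments known to us,
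\cite{HKP} and the survey \cite{K25}, concern finite-dimensional systems and keep the scheme of
averaging the actions and then lifting.

We obtain \eqref{eff} directly from \eqref{veq}. Choose $\theta^0\in\T^\infty$ with
$\Psi(u_0)=\Phi_{\theta^0}v_0$, and set
\begin{equation}\label{frame}
\theta^\nu(\tau)=\theta^0+\nu^{-1}\int_0^\tau W(v^\nu(r))\,dr\in\T^\infty,\qquad
a^\nu(\tau)=\Phi_{-\theta^\nu(\tau)}v^\nu(\tau).
\end{equation}

\noindent{\bf Theorem C.} {\it For every $p\ge0$ the process $a^\nu$ converges in law in
$C([0,T];h^p)$, as $\nu\to0$, to the solution $v$ from Theorem~B.}
\medskip

Since $I(a^\nu)=I^\nu$, this contains both the convergence in Theorem~A and the lifting theorem
of \cite{K10}. The proof rests on three observations.
\begin{enumerate}
\item Unlike the angles $\arg v_k$, the phases $\theta^\nu_k$ are $C^1$ functions of time and are
defined also when $v_k=0$. So $a^\nu$ solves an equation with no large or singular terms
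(Section~\ref{s_eff}).
\item A limit of the processes $a^\nu$ is a semimartingale with non-degenerate noise. By the
one-dimensional occupation times formula, it spends no time in the zero set of a non-trivial
analytic function, in particular on a resonance. One integration by parts then shows that the
phases equidistribute (Section~\ref{s_lim}).
\item In Birkhoff coordinates, translations in $x$ are linear. Differentiating this fact gives
$$
\big(d\Psi(u)u_{xx}\big)_k=-k^2v_k-\big(d^2\Psi(u)(u_x,u_x)\big)_k .
$$
So \eqref{eff} is a heat equation with a first order nonlinearity, and uniqueness follows from
an energy estimate (Lemma~\ref{l_coef} and Section~\ref{s_uniq}).
\end{enumerate}

Apart from general stochastic analysis, we quote only the basic properties of $\Psi$ and of the
polynomial KdV integrals, and existence and moment bounds for solutions of \eqref{kdv}. In
particular, we do not use polynomial bounds on the derivatives of $\Psi$. Such bounds are stated
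without proof in \cite[Section~2]{KP}, are quoted in the arXiv version of \cite{K10}, and appear as
an open problem in \cite[Section~3.4]{HK}. The assumption $b_s=b_{-s}$ of \cite{K10} is not needed
either. In Section~\ref{s_ang} we also recover the limiting joint law of actions and angles found
in \cite{K10}.

The tools have precedents. For constant frequencies, \eqref{frame} is the interaction
representation, used for stochastic averaging in \cite{KM,HKM}. It is remarked in \cite{K25} that
this linear substitution is unavailable when the unperturbed system is nonlinear. The closest
forerunner of $a^\nu$ is the auxiliary process in the proof of \cite[Lemma~4.3]{KP}, which has the
same first $N$ actions as $v^\nu$ and no fast drift. It is constructed there by a limiting
procedure, and in \cite{KP,K10} it serves to handle the times when an action is small. Occupation
measures of a fast variable are a standard device \cite{Ku92}. For related one-dimensional
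arguments on the time spent near a hypersurface, see \cite{BF,FW20}. The action of translations
on the Birkhoff coordinates is well known, but we have not seen it applied to the viscous term.

\medskip
\noindent{\it Agreements.} All Hilbert spaces, including $h^m$, are regarded as real.
Smoothness and analyticity are local properties, understood in the Fr\'echet sense. The ball
$Q_m(R)=\{|v|_m\le R\}$ is convex, invariant under all $\Phi_\theta$, and compact in $h^{m'}$ for
$m'<m$. Hence a smooth map on $h^{m'}$ and its derivatives are bounded and Lipschitz on $Q_m(R)$ in
the norm of $h^{m'}$. After stopping, this also justifies our uses of It\^o's formula.
Filtrations are augmented in the usual way.

\noindent{\it Notations.} $H^m$ is the Sobolev space of zero-mean functions on $S^1$, with the norm
$\|u\|_m=\|\p_x^mu\|_{L^2}$. The scalar product in $h^m$ is $(\cdot,\cdot)_m$, and
$\HS$ denotes Hilbert--Schmidt operators. The torus $\T^\infty$ carries the product topology and the
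Haar probability measure $d\theta$. We write $\DD\xi$ for the law of $\xi$, $\weak$ for weak
convergence of measures, and $[X]$ for the quadratic variation of $X$.

\section{Preliminaries}\label{s_prel}

\subsection{Birkhoff coordinates and a priori estimates}

Let $V(u)=-u_{xxx}+6uu_x$, and let $\omega(a,a')=\sum_k{\rm Im}\,(\bar a_ka'_k)$.

\begin{theorem}\label{t_B}
There is a map $\Psi:H^0\to h^0$, $u\mapsto v$, with the following properties.
\begin{enumerate}
\item For each integer $m\ge0$ it is an analytic diffeomorphism $H^m\to h^m$.
\item It satisfies the Parseval identity $|\Psi(u)|_0=\|u\|_0$, and it is symplectic:
$$
\omega\big(d\Psi(u)\xi,d\Psi(u)\xi'\big)=-\int(\p_x^{-1}\xi)\,\xi'\,dx,\qquad u,\xi,\xi'\in H^0.
$$
\item There are real analytic functions $W_k$ on $h^1$, depending only on the actions, such that
$d\Psi_k(u)V(u)=iW_k(v)v_k$ for $u\in H^3$. For each $k$,
$$
W_k(v)=k^3-\tfrac3\pi I_k+O(|v|_1^4)\quad\text{as }\ v\to0.
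$$
\item $|\Psi(u)|_m\le C_m(1+\|u\|_m)^{m+1}$ for each integer $m\ge0$.
\end{enumerate}
\end{theorem}

Items 1--3 are proved in \cite{KaP}; see there Appendix~E for the Parseval identity and
Sections~14--15 for the frequencies. A bound as in item~4 is due to Korotyaev \cite{Kor}, and the
form above follows from \cite[Theorem~1]{Mo}.\footnote{These sources use period 1, and we have
rescaled. Of the constant $3/\pi$ we need only that it is not zero.}
Let $\Z^\infty_*$ be the countable set of non-zero integer sequences with finite support. The
expansion in item~3 shows that
\begin{equation}\label{nondeg}
l\cdot W=\sum_k l_kW_k\not\equiv0\qquad\text{for every }\ l\in\Z^\infty_*.
\end{equation}

By \cite[Theorem~1.1]{KP}, problem \eqref{kdv} has a unique solution, continuous in time in every
$H^m$, and
\begin{equation}\label{mom}
\E\|u^\nu(t)\|_m^n\le C_{m,n}\qquad\text{for all }\ m,n,\quad t\ge0,\quad 0<\nu\le1.
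\end{equation}
A routine argument, given in the Appendix, puts the supremum in time under the expectation:
\begin{equation}\label{sup}
\E\sup_{0\le\tau\le T}|v^\nu(\tau)|_m^n\le C_{m,n}(T)\qquad\text{for all }\ m,n,\quad 0<\nu\le1.
\end{equation}

\subsection{The perturbation in Birkhoff coordinates}

Pass to the slow time, and keep the notation $\beta=(\beta_s)$ for the rescaled Wiener processes.
It\^o's formula and item~3 of Theorem~\ref{t_B} give \eqref{veq} with
\begin{equation}\label{PB}
P(v)=d\Psi(u)u_{xx}+\frac12\sum_sb_s^2\,d^2\Psi(u)(e_s,e_s),\qquad
B(v)\xi=\sum_s\xi_sB_s(v).
\end{equation}
Here $u=\Psi^{-1}(v)$, $B_s(v)=b_s\,d\Psi(u)e_s$ and $\xi\in\ell^2=\ell^2(\Z_0)$. Define $\hD$ by
$(\hD v)_k=-k^2v_k$.

\begin{lemma}\label{l_coef}
The following holds for every integer $m\ge0$.

(a) The map $B:h^m\to\HS(\ell^2,h^m)$ is smooth. For each $v\in h^m$ the vectors $B_s(v)$ span a
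dense subspace of $h^m$.

(b) On $h^2$ we have $P(v)=\hD v+N(v)$, where $N$ is a smooth map $h^{m+1}\to h^m$.
\end{lemma}

\begin{proof}
(a) By \eqref{b}, the operator $\xi\mapsto\sum b_s\xi_se_s$ from $\ell^2$ to $H^m$ is
Hilbert--Schmidt and has dense range. The operator $B(v)$ is its composition with the isomorphism
$d\Psi(u):H^m\to h^m$, which depends smoothly on $v$.

(b) Put $(\Lambda v)_k=ikv_k$. Then $\Lambda^2=\hD$ and $\omega(\Lambda v,\cdot)=-(v,\cdot)_0$. Let
$u\in H^1$ and $\xi\in H^0$. Using symplecticity, and then the derivative of the Parseval
identity, we get
$$
\omega\big(d\Psi(u)u_x,d\Psi(u)\xi\big)=-\int u\xi\,dx=-\big(v,d\Psi(u)\xi\big)_0
=\omega\big(\Lambda v,d\Psi(u)\xi\big).
$$
Since $d\Psi(u)$ is onto, it follows that
\begin{equation}\label{transl}
d\Psi(u)u_x=\Lambda\Psi(u).
\end{equation}
Both sides are smooth maps $H^1\to h^0$. For $u\in H^2$ we differentiate \eqref{transl} in the
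direction $u_x\in H^1$, and use \eqref{transl} once more:
$$
d^2\Psi(u)(u_x,u_x)+d\Psi(u)u_{xx}=\Lambda\,d\Psi(u)u_x=\hD v.
$$
So $P=\hD+N$ with
$$
N(v)=-d^2\Psi(u)(u_x,u_x)+\frac12\sum_sb_s^2\,d^2\Psi(u)(e_s,e_s).
$$
The map $v\mapsto(u,u_x)$ is smooth from $h^{m+1}$ to $H^m\times H^m$, the map $\Psi$ is smooth from
$H^m$ to $h^m$, and $\sum b_s^2\|e_s\|_m^2<\infty$. Hence $N:h^{m+1}\to h^m$ is smooth.
\end{proof}

\subsection{Three facts from stochastic analysis}

\noindent{\bf(S1)} If $X$ is a continuous real semimartingale, then a.s.\ the measure $d[X](\tau)$
gives no mass to the set $\{\tau:X(\tau)=0\}$. This is the occupation times formula
\cite[Corollary~VI.1.6]{RY}, applied to the indicator function of $\{0\}$.
\smallskip

\noindent{\bf(S2)} Let $H$ and $Z$ be separable Hilbert spaces. Let $M$ be a continuous adapted
process in $H$ with $M(0)=0$, and let $G$ be a progressively measurable process in $\HS(Z,H)$ with
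$\int_0^T\|G\|^2_\HS\,d\tau<\infty$ a.s. Suppose that for each $y\in H$ the process $(M,y)$ is a local
martingale with quadratic variation $\int_0^\tau|G^*y|^2dr$. Then, on an extension of the probability
space, $M=\int G\,dw$ for a cylindrical Wiener process $w$ in $Z$. See \cite[Theorem~8.2]{DZ} and
\cite{On}.
\smallskip

\noindent{\bf(S3)} Consider the solutions of a stochastic equation with given initial data and with
trajectories in a given Polish path space. If a weak solution exists and pathwise uniqueness holds,
then a strong solution exists and all weak solutions have the same law. This is the
Yamada--Watanabe theorem, in the general form of \cite{Ku07}.

\section{Effective equations}\label{s_eff}

The rotations $\Phi_\theta$ are isometries of each $h^m$, are strongly continuous in $\theta$, and
commute with $\hD$. So by Lemma~\ref{l_coef} the coefficients \eqref{rot} are jointly continuous
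in $(v,\theta)$ as maps
\begin{equation}\label{cont}
P^\theta(v):\ h^{m+2}\times\T^\infty\to h^m,\qquad
B^\theta(v):\ h^m\times\T^\infty\to\HS(\ell^2,h^m).
\end{equation}
For a smooth function $f$ on $h^1$ we put
\begin{equation}\label{gen}
L^\theta f(v)=df(v)P^\theta(v)+\frac12\sum_sd^2f(v)\big(B^\theta_s(v),B^\theta_s(v)\big),
\end{equation}
where $B_s^\theta(v)=\Phi_{-\theta}B_s(\Phi_\theta v)$. This is a continuous function on
$h^3\times\T^\infty$.

Consider the processes \eqref{frame}. Each $\theta^\nu_k$ is adapted and $C^1$ in time. Hence
$a_k^\nu=e^{-i\theta^\nu_k}v_k^\nu$ has the differential
$e^{-i\theta^\nu_k}(dv^\nu_k-i\nu^{-1}W_kv^\nu_k\,d\tau)$, and the large term of \eqref{veq} cancels:
\begin{equation}\label{aeq}
da^\nu=P^{\theta^\nu}(a^\nu)\,d\tau+B^{\theta^\nu}(a^\nu)\,d\beta,\qquad a^\nu(0)=v_0.
\end{equation}
By \eqref{cont} this equation holds in every $h^m$. Since $I(a^\nu)=I(v^\nu)$, the process
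$a^\nu$ satisfies \eqref{sup}, and
\begin{equation}\label{theq}
\frac{d\theta^\nu}{d\tau}=\nu^{-1}W(a^\nu).
\end{equation}

The effective equation is the average of \eqref{aeq} in $\theta$. We use the same dispersion
operator as in \cite{K10}. Let $w$ be a cylindrical Wiener process in $Z=L^2(\T^\infty;\ell^2)$, and
put
$$
G(v)g=\int_{\T^\infty}B^\theta(v)g(\theta)\,d\theta,\qquad g\in Z.
$$
Then $G(v)^*y$ is the function $\theta\mapsto B^\theta(v)^*y$. So in each $h^m$
\begin{equation}\label{G}
\begin{split}
G(v)G(v)^*&=\int B^\theta(v)B^\theta(v)^*\,d\theta,\\
\|G(v)-G(v')\|_\HS^2&=\int\|B^\theta(v)-B^\theta(v')\|_\HS^2\,d\theta .
\end{split}
\end{equation}
By Lemma~\ref{l_coef}, equation \eqref{eff} is the stochastic heat equation
\begin{equation}\label{heat}
dv=\big(\hD v+\lan N\ran(v)\big)d\tau+G(v)\,dw,\qquad
\lan N\ran(v)=\int\Phi_{-\theta}N(\Phi_\theta v)\,d\theta.
\end{equation}
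By a {\it solution} we mean an adapted process, continuous in $h^2$, which satisfies the integrated
form of \eqref{heat} in $h^0$.

\begin{proposition}\label{p_act}
If $v$ is a regular weak solution of \eqref{eff} with $v(0)=v_0$, then $I(v)$ is a weak solution of
\eqref{aveq}.
\end{proposition}

\begin{proof}
Regard $I$ as a quadratic map from $h^0$ to the space of square summable sequences. The
coefficients of the equation for the actions are $F=L^0I$ and $\sigma=dI\,B$. Since
$I\circ\Phi_\theta=I$, we have
$$
L^\theta I(v)=F(\Phi_\theta v),\qquad dI(v)B^\theta(v)=\sigma(\Phi_\theta v).
$$
By It\^o's formula and \eqref{G}, the process $I(v)$ has drift
$\int F(\Phi_\theta v)\,d\theta=\lan F\ran(I)$ and diffusion operator
$\int(\sigma\sigma^*)(\Phi_\theta v)\,d\theta=S(I)$. Now apply (S2) with the dispersion
$\sqrt{S(I)}$.
\end{proof}

\section{Passage to the limit}\label{s_lim}

\subsection{The theorem}

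Fix an integer $p\ge3$ and let $\cH=C([0,T];h^p)$. Let $\MM$ be the set of Borel measures on
$[0,T]\times\T^\infty$ whose projection to $[0,T]$ is the Lebesgue measure. In the weak topology it is
a compact metrisable space. We record the phases through their occupation measure
$$
\mu^\nu(d\tau,d\theta)=d\tau\,\delta_{\theta^\nu(\tau)}(d\theta)\in\MM .
$$

\begin{theorem}\label{t_lim}
The laws of the pairs $(a^\nu,\mu^\nu)$, $0<\nu\le1$, are tight in $\cH\times\MM$. Let $(a,\mu)$ be a
limit in law of these pairs along a sequence $\nu\to0$. Then $\mu=d\tau\,d\theta$ a.s., and $a$ is a
regular weak solution of \eqref{eff} with $a(0)=v_0$.
\end{theorem}

\begin{proof}
{\bf Step 1.} {\it Tightness.}
Take $R>|v_0|_{p+3}$ and stop $a^\nu$ when $|a^\nu|_{p+3}$ reaches $R$. By \eqref{sup}, this happens
before time $T$ with probability at most $C/R$. The stopped process $\tilde a$ stays in
$Q_{p+3}(R)$, which is compact in $h^{p+2}$. By \eqref{cont}, the coefficients of \eqref{aeq} are
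bounded there in $h^p$ and in $\HS(\ell^2,h^p)$. Hence
$$
\E|\tilde a(\tau)-\tilde a(\tau')|_p^4\le C_R|\tau-\tau'|^2
$$
uniformly in $\nu$. By the Kolmogorov and Arzel\`a--Ascoli theorems the stopped processes are
tight in $\cH$. As $R$ is arbitrary and $\MM$ is compact, the pairs $(a^\nu,\mu^\nu)$ are tight.

Let $(a,\mu)$ be a limit as in the theorem. Then $a(0)=v_0$. The functionals
$\sup_\tau|a(\tau)|_m^n$ are lower semicontinuous on $\cH$, so $a$ satisfies \eqref{sup}.
\medskip

\noindent{\bf Step 2.} {\it The limit is a semimartingale.}
For a smooth function $f$ on $h^1$ put
$$
M_f(\tau;a,\mu)=f(a(\tau))-f(a(0))-\int_{[0,\tau]\times\T^\infty}L^\theta f(a(r))\,\mu(dr,d\theta).
$$
This defines a continuous map $\cH\times\MM\to C[0,T]$. Indeed, if $(a_n,\mu_n)\to(a,\mu)$, then
the integrands converge uniformly, the boundary of $[0,\tau]\times\T^\infty$ is $\mu$-null, and the
integrals are uniformly Lipschitz in $\tau$.

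By \eqref{aeq} and It\^o's formula, $M_f(\cdot\,;a^\nu,\mu^\nu)$ is a continuous local martingale. It
follows that $M_f=M_f(\cdot\,;a,\mu)$ is a local martingale for the filtration generated by the
restrictions of $a$ and $\mu$ to $[0,\tau]$. We recall the standard argument
(cf.\ \cite[Proposition~IX.1.17]{JS}). Let $M_f^R$ be the path $M_f$ stopped when $|M_f|$ reaches $R$.
For all but countably many $R$, the stopping operation is a.s.\ continuous at the limiting path.
Take such an $R$, times $\tau_1<\tau_2$, and a bounded continuous function $\psi$ of the
restrictions to $[0,\tau_1]$. The identity
$$
\E\big(M_f^R(\tau_2)-M_f^R(\tau_1)\big)\psi=0
$$
holds for $(a^\nu,\mu^\nu)$, and the functional under the expectation is bounded and a.s.\
continuous at $(a,\mu)$. So the identity holds for $(a,\mu)$, as required.

Thus $f(a(\tau))$ is a continuous semimartingale. Compare It\^o's formula for its square with the
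definition of the local martingale $M_{f^2}$. Since
$$
L^\theta(f^2)-2fL^\theta f=\sum_s\big(df\,B_s^\theta\big)^2=:\Gamma^\theta f,
$$
we obtain
\begin{equation}\label{qv}
[f(a)](\tau)=[M_f](\tau)=\int_{[0,\tau]\times\T^\infty}\Gamma^\theta f(a(r))\,\mu(dr,d\theta).
\end{equation}

\noindent{\bf Step 3.} {\it Resonances take no time.}
The next lemma is deduced from \eqref{qv} in Section~\ref{ss_zero}.

\begin{lemma}\label{l_zero}
Let $f\not\equiv0$ be a real analytic function on $h^1$. Then a.s.\ $f(a(\tau))\ne0$ for almost all
$\tau$.
\end{lemma}

In view of \eqref{nondeg}, with probability one
\begin{equation}\label{nonres}
l\cdot W(a(\tau))\ne0\qquad\text{for all }\ l\in\Z^\infty_*\ \text{ and almost all }\ \tau.
\end{equation}

\noindent{\bf Step 4.} {\it The phases equidistribute.}
For $l\in\Z^\infty_*$ and $g(\tau)=\tau^n$, $n\ge0$, consider the continuous functional
$$
Y(a,\mu)=\int g(\tau)\,\big(l\cdot W(a(\tau))\big)\,e^{il\cdot\theta}\,\mu(d\tau,d\theta)
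$$
on $\cH\times\MM$. By \eqref{theq} and an integration by parts,
$$
|Y(a^\nu,\mu^\nu)|=\nu\,\Big|\int_0^Tg(\tau)\,\frac d{d\tau}e^{il\cdot\theta^\nu(\tau)}\,d\tau\Big|
\le C_g\,\nu .
$$
So a.s.\ $Y(a,\mu)=0$ for all $l$ and $n$. Write $\mu=d\tau\,\mu_\tau(d\theta)$, where the $\mu_\tau$ are
probability measures. Since polynomials are dense in $C[0,T]$, we get
$$
\big(l\cdot W(a(\tau))\big)\int e^{il\cdot\theta}\,\mu_\tau(d\theta)=0
\qquad\text{for all $l\in\Z_*^\infty$ and almost all $\tau$}.
$$
By \eqref{nonres}, for almost all $\tau$ every non-trivial Fourier coefficient of $\mu_\tau$ vanishes.
That is, $\mu=d\tau\,d\theta$.
\medskip

\noindent{\bf Step 5.} {\it The limiting equation.}
Let $M(\tau)=a(\tau)-v_0-\int_0^\tau\lan P\ran(a(r))\,dr\in h^1$, and take $f(v)=(v,y)_1$ with $y\in h^1$.
By Step~4, $M_f=(M,y)_1$. By Step~2 and \eqref{G} this is a local martingale with quadratic variation
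$$
\int_0^\tau\!\!\int_{\T^\infty}|B^\theta(a(r))^*y|^2\,d\theta\,dr=\int_0^\tau|G(a(r))^*y|^2\,dr .
$$
By (S2), $M=\int G(a)\,dw$. So $a$ is a weak solution of \eqref{eff}. It is regular by Step~1.
\end{proof}

\subsection{Proof of Lemma \ref{l_zero}}\label{ss_zero}

For a smooth function $g$ on $h^1$ let
$$
\Sigma_g=\{v\in h^1:\ g(v)=0,\ dg(v)\ne0\}.
$$
By (S1) and \eqref{qv}, almost surely
$$
\int_{\{(\tau,\theta):\ g(a(\tau))=0\}}\Gamma^\theta g(a(\tau))\,\mu(d\tau,d\theta)=0.
$$
By Lemma~\ref{l_coef}(a), the vectors $B^\theta_s(v)$ span a dense subspace of $h^1$. So
$\Gamma^\theta g(v)>0$ for every $\theta$ whenever $dg(v)\ne0$. Therefore the set
$\{\tau:a(\tau)\in\Sigma_g\}\times\T^\infty$ is $\mu$-null. Since $\mu$ projects to the Lebesgue measure,
a.s.\ the process $a$ spends zero time in $\Sigma_g$.

Now let $g$ run through the countable family formed by $f$ and all its partial derivatives in the
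coordinates ${\rm Re}\,v_k$, ${\rm Im}\,v_k$. It remains to check that the sets $\Sigma_g$ cover
$\{f=0\}$. Let $f(v)=0$. Some partial derivative of $f$ is non-zero at $v$. Otherwise, as finite
sequences are dense in $h^1$, the whole Taylor series of $f$ at $v$ would vanish, and then
$f\equiv0$. Take such a derivative of the least order, which is at least one, and omit one
differentiation. The resulting function $g$ satisfies $g(v)=0$ and $dg(v)\ne0$. \qed

\section{Uniqueness of solution}\label{s_uniq}

\begin{theorem}\label{t_uniq}
Let $v^1$ and $v^2$ be solutions of \eqref{eff} on the same filtered probability space, with the same
Wiener process. If $v^1(0)=v^2(0)$ a.s., then $v^1=v^2$ a.s.
\end{theorem}

\begin{proof}
Fix $R>0$. The ball $Q_2(R)$ is convex and is compact in $h^1$ and in $h^0$. So by
Lemma~\ref{l_coef} with $m=0$ there is $C=C(R)$ such that
$$
|N(v)-N(v')|_0\le C|v-v'|_1,\qquad \|B(v)-B(v')\|_{\HS(\ell^2,h^0)}\le C|v-v'|_0
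$$
for $v,v'\in Q_2(R)$. The rotations are isometries which preserve this ball. Hence $\lan N\ran$ and,
by \eqref{G}, $G$ satisfy the same inequalities.

Let $\zeta$ be the first time when $\max_j|v^j|_2\ge R$, or $\zeta=T$ if there is no such time. Put
$z=v^1-v^2$. Since $(z,\hD z)_0=-|z|_1^2$, It\^o's formula and \eqref{heat} give
\begin{align*}
\E|z(\tau\wedge\zeta)|_0^2
&\le\E\int_0^{\tau\wedge\zeta}\big(-2|z|_1^2+2C|z|_0|z|_1+C^2|z|_0^2\big)\,dr\\
&\le2C^2\int_0^\tau\E|z(r\wedge\zeta)|_0^2\,dr .
\end{align*}
By Gronwall's lemma $z=0$ on $[0,\zeta]$. It remains to let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems A, B and C]
Theorem~\ref{t_lim} provides a regular weak solution of \eqref{eff} starting from $v_0$. By
Theorem~\ref{t_uniq} and (S3), there is a unique strong solution $v$, and every weak solution starting
from $v_0$ has the law of $v$. In particular, $v$ is regular. This proves Theorem~B.

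By Theorem~\ref{t_lim}, the tight family $\DD(a^\nu,\mu^\nu)$ now has only one limit point as
$\nu\to0$. So
\begin{equation}\label{joint}
\DD(a^\nu,\mu^\nu)\weak\DD(v,\,d\tau\,d\theta)\quad\text{in }\ \cH\times\MM .
\end{equation}
As $p$ can be taken arbitrarily large, Theorem~C follows.

Finally, $I^\nu=I(a^\nu)$ and the map $I:h^p\to h^p_I$ is continuous. Hence
$\DD(I^\nu)\weak\DD(I(v))$ in $C([0,T];h^p_I)$. By Proposition~\ref{p_act}, $I^0=I(v)$ is a weak
solution of \eqref{aveq}. This proves Theorem~A. Since $|I(v)|_{h^m_I}=|v|_m^2$, all moments of
$\sup_\tau|I^0(\tau)|_{h^m_I}$ are finite.
\end{proof}

\section{Joint limit of actions and angles}\label{s_ang}

Let $\vp(v)=(\arg v_k)_{k\ge1}\in\T^\infty$, with $\arg0=0$, and let $\vp^\nu(\tau)=\vp(v^\nu(\tau))$.
The remaining limit theorem of \cite{K10} is also a consequence of \eqref{joint}.

\begin{theorem}
Let $\rho\ge0$ be a continuous function on $[0,T]$ with $\int\rho\,d\tau=1$. Then, as $\nu\to0$,
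$$
\int_0^T\rho(\tau)\,\DD\big(I^\nu(\tau),\vp^\nu(\tau)\big)\,d\tau\ \weak\
\Big(\int_0^T\rho(\tau)\,\DD(I^0(\tau))\,d\tau\Big)\times d\theta
$$
in the space of measures on $h^p_I\times\T^\infty$.
\end{theorem}

\begin{proof}
If $f$ is bounded and continuous on $h^p\times\T^\infty$, then
$\int\rho(\tau)f(a(\tau),\theta)\,\mu(d\tau,d\theta)$ is bounded and continuous on $\cH\times\MM$. So
\eqref{joint} gives
$$
\int_0^T\rho\,\DD\big(a^\nu(\tau),\theta^\nu(\tau)\big)\,d\tau\weak\lambda\times d\theta,\qquad
\lambda=\int_0^T\rho\,\DD(v(\tau))\,d\tau .
$$
The pair $(I^\nu,\vp^\nu)$ is the image of $(a^\nu,\theta^\nu)$ under the map
$(a,\theta)\mapsto(I(a),\vp(\Phi_\theta a))$. At points where all $a_k$ are non-zero, this map is
continuous and equals $(I(a),\vp(a)+\theta)$. These points have full measure for
$\lambda\times d\theta$, by Lemma~\ref{l_zero} applied to the functions $I_k$. The assertion follows from
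the continuous mapping theorem and the invariance of $d\theta$.
\end{proof}

\section{Appendix: proof of the estimate \eqref{sup}}

This estimate is Lemma~4.1 of \cite{KP}. The proof there uses bounds on the derivatives of $\Psi$, so
we derive it from \eqref{mom} in another way.

The KdV equation has the integrals
$$
J_m(u)=\tfrac12\|u\|_m^2+\int q_m\,dx,\qquad m\ge0;
$$
see \cite[Appendix~C]{KaP}. Here $q_0=0$, and $q_m$ is a linear combination of monomials
$u^{(j_1)}\cdots u^{(j_\kappa)}$ with $\kappa\ge3$, $\ m-1\ge j_1\ge\dots\ge j_\kappa$ and
$\sum(j_i+2)=2m+4$. Since $dJ_m(u)V(u)=0$, along a solution of \eqref{kdv} in the slow time we have
$$
dJ_m=\Big(dJ_m(u)u_{xx}+\frac12\sum_sb_s^2\,d^2J_m(u)(e_s,e_s)\Big)d\tau
+\sum_sb_s\,dJ_m(u)e_s\,d\beta_s .
$$
The functional $J_m$ is a continuous polynomial on $H^m$. So the drift and the $\ell^2$-norm of the
dispersion are bounded by a polynomial in $\|u\|_{m+2}$ which does not depend on $\nu$. By
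\eqref{mom} and the Burkholder--Davis--Gundy inequality, all moments of $\sup_{\tau\le T}|J_m|$ are
bounded uniformly in $\nu$.

Let $m\ge1$. In each monomial of $q_m$ we have $\kappa\le m+2$, and $j_i\le m-2$ for $i\ge4$. Estimate
the second and third factors in $L^2$ and the others in $L^\infty$. This gives
$|\int q_m\,dx|\le C\|u\|_m(1+\|u\|_{m-1})^{m+1}$, and therefore
$$
\|u\|_m^2\le4|J_m(u)|+C'(1+\|u\|_{m-1})^{2m+2}.
$$
Since $\|u\|_0^2=2J_0$, induction on $m$ shows that all moments of $\sup_{\tau\le T}\|u\|_m$ are
bounded uniformly in $\nu$. Item~4 of Theorem~\ref{t_B} now gives \eqref{sup}. \qed

\end{document}
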